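\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Db}{\mathbf D^b}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\prd}{\boxtimes}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\title{Phantom Categories and Torsion Projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorchinskiy and Orlov that the product
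of two quasiphantoms on surfaces with coprime torsion in the Picard groups is a
universal phantom, with trivial $K$-motive and trivial higher $K$-groups.
The proof uses no Chow motives. It bounds directly the order of the projector
onto a quasiphantom in the Grothendieck group of the square of the surface.
\end{abstract}
\maketitle

\section*{Introduction}

The aim of this note is to simplify the proof of the main theorem of
Gorchinskiy and Orlov \cite{GO} on phantoms. A phantom is an admissible
subcategory of the derived category of a smooth projective variety whose
Grothendieck group and Hochschild homology both vanish. Quasiphantoms, for which
the Grothendieck group is only required to be finite, were found on the Godeaux,
Burniat, and Beauville surfaces \cite{BGS,AO,GS}. The theorem says that the
product $\cA\prd\cA'$ of two such categories is a phantom, and even a universal
one, when the torsion subgroups of the two Picard groups have coprime orders
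(Theorem~\ref{main}).

The proof in \cite{GO} passes through two categories of motives. One first
decomposes the Chow motive of a surface $S$, using the unimodularity of its
Picard lattice, and shows that it becomes a sum of Lefschetz motives after
inverting $N=|\Pic(S)_{\tors}|$. A K\"unneth formula for Chow groups then gives
the vanishing of $K_0$. For universality and higher $K$-groups one needs also a
comparison between Chow motives and $K$-motives, based on a K\"unneth formula
and a duality for $K_0$ with coefficients in $\ZZ[1/N]$.

We work instead with a single element, the class $p\in K_0(S\times S)$ of the
projection onto $\cA$. It is an idempotent for the composition of
correspondences. The decomposition of the diagonal shows that $p$ is torsion.
The Merkurjev--Suslin theorem then shows that $np$ is supported on a curve for
some $n$ dividing a power of $N$. A correspondence supported on a curve has cube
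zero, so
\[
n^3p=(np)\circ(np)\circ(np)=0.
\]
Thus the projector $p\prd p'$ of $\cA\prd\cA'$ is killed by two coprime
integers, and all assertions of the theorem follow at once.

The ingredients are known. Proving that a correspondence is torsion and then
controlling its order by \cite{MS} is the method applied to a Chow projector in
\cite[Prop.~2.3]{GO}. It goes back to Bloch and Srinivas \cite{BS}; see
\cite{Ka} and the references there for later results of this kind. The
Merkurjev--Suslin theorem remains the one deep input, as it is in \cite{GO}.
Nilpotence of correspondences with small support is used for algebraic cobordism
by Vishik and Yagita \cite[\S2]{VY}. Vishik \cite[Prop.~2.5]{Vi} applies it, just
as in the formula above, to the cobordism lift of a torsion Chow projector. Our
contribution is to carry out these arguments on the projector that the category
$\cA$ already provides. Then no Chow projector has to be constructed, lifted, or
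compared with $p$, and no Chow group or Grothendieck group of a product of
surfaces has to be computed. No result of \cite{GO} is used.

\section{Admissible subcategories and their projectors}

Varieties are smooth, projective, connected, and defined over $\CC$, and all
functors are derived. We write $\Db(X)$ for the bounded derived category of
coherent sheaves on $X$, with its standard DG enhancement.

For admissible subcategories $\cA\subset\Db(X)$ and $\cA'\subset\Db(X')$, let
$\cA\prd\cA'$ be the thick subcategory of $\Db(X\times X')$ generated by the
objects $A\prd A'=\pr_1^*A\otimes\pr_2^*A'$ with $A\in\cA$, $A'\in\cA'$. The
products of the components of two semiorthogonal decompositions form a
semiorthogonal decomposition of $\Db(X\times X')$ \cite[Th.~5.8]{Ku}, and they
are admissible \cite{BK}.

An object $\cE\in\Db(X\times X)$ is the kernel of a functor
$\Phi_{\cE}=\pr_{2*}(\pr_1^*(-)\otimes\cE)$. The convolution
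$\cF\circ\cE=\pr_{13*}(\pr_{12}^*\cE\otimes\pr_{23}^*\cF)$ makes
$K_0(X\times X)$ an associative ring whose unit is the class $[\cO_\Delta]$ of
the diagonal. Base change and the projection formula give
\begin{equation}\label{eq:box}
\Phi_{A\prd B}(-)\cong \mathbf R\Gamma(X,A\otimes -)\otimes B,
\qquad
\cF\circ(A\prd B)\cong A\prd\Phi_{\cF}(B).
\end{equation}

Let $H$ be one of the invariants $K_i$ or $\HH_i$ of DG categories. We use two
standard consequences of additivity (see \cite[\S5]{Ke}, \cite{Ta}). The
inclusion of an admissible subcategory induces a split injection on $H$, and the
endomorphism of $H(\Db(X))$ induced by $\Phi_{\cE}$ depends only on the class
$[\cE]\in K_0(X\times X)$.

We recall Kuznetsov's construction \cite[\S7]{Ku} of the projector onto an
admissible subcategory $\cA\subset\Db(X)$. The decomposition
$\Db(X\times X)=\langle\Db(X)\prd\cA^\perp,\Db(X)\prd\cA\rangle$ gives an exact
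triangle, unique up to isomorphism,
\begin{equation}\label{eq:triangle}
\cP\longrightarrow\cO_\Delta\longrightarrow\cR,
\qquad \cP\in\Db(X)\prd\cA,\quad \cR\in\Db(X)\prd\cA^\perp.
\end{equation}
By \eqref{eq:box}, the functor $\Phi_{\cP}$ takes values in $\cA$ and
$\Phi_{\cR}$ takes values in $\cA^\perp$. Hence
$\Phi_{\cP}(B)\to B\to\Phi_{\cR}(B)$ is the decomposition triangle of any object
$B$. In particular, $\Phi_{\cP}$ vanishes on $\cA^\perp$ and the morphism
$\Phi_{\cP}\to\mathrm{id}$ is an isomorphism on $\cA$.

\begin{definition}
The {\sf projector} of $\cA$ is the class $p_{\cA}=[\cP]\in K_0(X\times X)$.
The category $\cA$ is a {\sf phantom} if $K_0(\cA)=0$ and $\HH_*(\cA)=0$. It is a
{\sf universal phantom} if $\cA\prd\Db(Y)$ is a phantom for every variety $Y$,
including the point.
\end{definition}

The $K$-motive of $\cA$ in the sense of \cite{GO} is the pair $(X,p_{\cA})$, so
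its vanishing just means that $p_{\cA}=0$. The following formal properties are
well known (cf.\ \cite[\S4]{GO}).

\begin{lemma}\label{lem:formal}
Let $\cA\subset\Db(X)$ and $\cA'\subset\Db(X')$ be admissible. Then:
\begin{itemize}
\item[(i)] $p_{\cA}\circ p_{\cA}=p_{\cA}$;
\item[(ii)] $p_{\cA\prd\cA'}=p_{\cA}\prd p_{\cA'}$ under the identification
$(X\times X')^2=X^2\times X'^2$;
\item[(iii)] if $p_{\cA}=0$, then $K_*(\cA)=0$ and $\HH_*(\cA)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $\Phi_{\cP}$ vanishes on $\cA^\perp$, formula \eqref{eq:box} gives
$\cP\circ\cR=0$. Thus $\cP\circ\cP\cong\cP$.

(ii) The object $\cP\prd\cP'$ lies in $\Db(X\times X')\prd(\cA\prd\cA')$. The
cone of its morphism to $\cO_\Delta\prd\cO_{\Delta'}$ is an extension of
$\cR\prd\cO_{\Delta'}$ by $\cP\prd\cR'$. By the K\"unneth formula for morphisms,
both of these lie in $\Db(X\times X')\prd(\cA\prd\cA')^\perp$. So we have found
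the triangle \eqref{eq:triangle} for $\cA\prd\cA'$.

(iii) Let $j$ be the inclusion of $\cA$. The morphism $\cP\to\cO_\Delta$ induces
a quasi-isomorphism of DG functors $\Phi_{\cP}\,j\to j$. Hence
$H(j)=H(\Phi_{\cP})H(j)=0$ for $H=K_i$ and $H=\HH_i$. As $H(j)$ is injective,
$H(\cA)=0$.
\end{proof}

Here is the result of Gorchinskiy and Orlov, with their two statements combined.
We denote the topological Euler characteristic by $e$.

\begin{theorem}[{\cite[Th.~1.12 and 1.14]{GO}}]\label{main}
Suppose that each of the surfaces $S$, $S'$ has $q=p_g=0$ and satisfies Bloch's
conjecture $CH^2\cong\ZZ$, and that the finite groups $\Pic(S)_{\tors}$,
$\Pic(S')_{\tors}$ have coprime orders. Given exceptional collections of lengths
$e(S)$ on $S$ and $e(S')$ on $S'$, denote their left orthogonals by $\cA$ and
$\cA'$. Then $\cA\prd\cA'$ is a universal phantom, its $K$-motive is zero, and
$K_*(\cA\prd\cA')=0$.
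\end{theorem}

Note that $\cA\prd\cA'$ is nonzero when $\cA$ and $\cA'$ are, because an external
product of nonzero objects is nonzero. This is the case for a Burniat surface
\cite{AO} and the classical Godeaux surface \cite{BGS}, where the two orders are
$2^6$ and $5$.

We deduce Theorem~\ref{main} from a statement about one surface, in which
exceptional collections play no role.

\begin{theorem}\label{order}
Let $S$ be a surface with $q=0$ and $CH^2(S)\cong\ZZ$, and let
$\cA\subset\Db(S)$ be an admissible subcategory such that $K_0(\cA)$ is torsion.
Then $p_{\cA}$ is killed by a power of $N=|\Pic(S)_{\tors}|$.
\end{theorem}

\section{Correspondences on a surface}

We begin by stating the classical results that we need. For a variety $X$, let
$F^i=F^iK_0(X)$ be the subgroup generated by the sheaves supported in codimension
at least $i$. For an abelian group $G$ and a prime $\ell$, let $G[\ell]$ be the
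subgroup killed by $\ell$.

\begin{itemize}
\item[(A)] The filtration $F^\bullet$ is preserved by flat pull-backs and
satisfies $F^i\cdot F^j\subset F^{i+j}$ for the tensor product. For $i\le2$ the
rule $[Z]\mapsto[\cO_Z]$ defines an isomorphism $CH^i(X)\cong F^i/F^{i+1}$
(\cite[Exp.~0]{SGA}, \cite[Ex.~15.1.5, 15.3.6]{Fu}).

\item[(B)] If $S$ is a surface with $CH^2(S)\cong\ZZ$, then a positive multiple
of the diagonal is rationally equivalent to a cycle supported on
$(S\times s)\cup(C\times S)$, where $s$ is a point and $C\subset S$ is a curve,
possibly singular and reducible (Bloch--Srinivas \cite[Prop.~1]{BS}).

\item[(C)] For any variety $X$ the group $CH^2(X)[\ell]$ is a subquotient of
$H^3_{\text{\'et}}(X,\mu_\ell^{\otimes2})\cong H^3(X(\CC),\ZZ/\ell)$
(Merkurjev--Suslin \cite[\S18]{MS}, following Bloch; see also
\cite[\S1]{CSS}).
\end{itemize}

Each of them gives one lemma about the subgroup $F^3K_0(S\times S)$ of
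correspondences supported on curves.

\begin{lemma}\label{lem:cube}
For any surface $S$ and any $r\in F^3K_0(S\times S)$ we have
$r\circ r\circ r=0$.
\end{lemma}
\begin{proof}
By base change and the projection formula,
\[
r\circ r\circ r=\pr_{14*}(\pr_{12}^*r\cdot\pr_{23}^*r\cdot\pr_{34}^*r).
\]
By (A) the product lies in $F^9K_0(S^4)$, which is zero since $\dim S^4=8$.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $S$ be a surface with $q=0$ and $CH^2(S)\cong\ZZ$. Then for some $m>0$
\[
m[\cO_\Delta]=\sum_i a_i\prd b_i+r,
\qquad a_i,b_i\in K_0(S),\quad r\in F^3K_0(S\times S).
\]
\end{lemma}
\begin{proof}
Take a cycle equivalent to $m\Delta$ as in (B). Each of its components other than
$S\times s$ is the birational image of a divisor on $\widetilde C\times S$, where
$\widetilde C$ is the normalization of a component of $C$. Since $q=0$, the
Picard scheme of $S$ is discrete. By the seesaw principle, every divisor on
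$\widetilde C\times S$ is therefore linearly equivalent to a sum of pull-backs
from the two factors. Pushing forward, we see that $m\Delta$ is rationally
equivalent to an integral combination of two-dimensional products $V\times W$,
with $V$ and $W$ closed and irreducible in $S$. It remains to apply the map
$CH^2\to F^2/F^3$ and to note that $\cO_{V\times W}=\cO_V\prd\cO_W$.
\end{proof}

\begin{lemma}\label{lem:tors}
Let $S$ be a surface and $\ell$ a prime such that $\Pic(S)[\ell]=0$. Then
$K_0(S\times S)/F^3$ has no element of order $\ell$.
\end{lemma}
\begin{proof}
The Kummer sequence gives $\Pic(X)[\ell]\cong H^1(X(\CC),\ZZ/\ell)$ for any
variety $X$. Thus $H^1(S(\CC),\ZZ/\ell)=0$, and $H^3(S(\CC),\ZZ/\ell)=0$ by
Poincar\'e duality. By the K\"unneth formula over the field $\ZZ/\ell$, the
square $S\times S$ has no odd cohomology with these coefficients either. Hence
$\Pic(S\times S)[\ell]=0$ and, by (C), $CH^2(S\times S)[\ell]=0$. By (A), the
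group $K_0(S\times S)/F^3$ has a filtration with quotients $\ZZ$,
$\Pic(S\times S)$, and $CH^2(S\times S)$, and the lemma follows.
\end{proof}

\section{The order of the projector and the proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{order}]
Put $p=p_{\cA}$ and compose the identity of Lemma~\ref{lem:diag} with $p$ on the
left. By \eqref{eq:box} we have $p\circ(a_i\prd b_i)=a_i\prd\Phi_{\cP}(b_i)$.
This class is torsion, because $\Phi_{\cP}(b_i)$ lies in $K_0(\cA)$. So
$mp=p\circ r$ in $K_0(S\times S)\otimes\QQ$. Using this equality three times and
then Lemma~\ref{lem:cube}, we get
\[
m^3p=p\circ r\circ r\circ r=0\quad\text{in }K_0(S\times S)\otimes\QQ.
\]
Thus $p$ is torsion.

Let $n$ be the order of the image of $p$ in $K_0(S\times S)/F^3$. By
Lemma~\ref{lem:tors}, every prime factor of $n$ divides $N$. Since $np\in F^3$,
Lemmas~\ref{lem:formal}(i) and~\ref{lem:cube} give
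\[
n^3p=(np)\circ(np)\circ(np)=0\quad\text{in }K_0(S\times S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $q=p_g=0$, we have $\Pic(S)\cong H^2(S(\CC),\ZZ)$ and $e(S)=b_2(S)+2$. By (A)
and Bloch's conjecture, $K_0(S)$ has rank $e(S)$. The exceptional collection
gives $K_0(S)\cong\ZZ^{e(S)}\oplus K_0(\cA)$, so $K_0(\cA)$ is torsion. The same
holds for $K_0(\cA')$.

By Theorem~\ref{order}, the classes $p_{\cA}$ and $p_{\cA'}$ are killed by
coprime integers. The external product is bilinear, so
Lemma~\ref{lem:formal}(ii) gives
\[
p_{\cA\prd\cA'}=p_{\cA}\prd p_{\cA'}=0.
\]
This is the vanishing of the $K$-motive. By Lemma~\ref{lem:formal}(ii) again, the
projector of $\cA\prd\cA'\prd\Db(Y)$ is zero for every variety $Y$. By
Lemma~\ref{lem:formal}(iii), all $K$-groups and all Hochschild homology groups of
this category vanish. Hence $\cA\prd\cA'$ is a universal phantom, and taking $Y$
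to be a point we obtain $K_*(\cA\prd\cA')=0$.
\end{proof}

\begin{remark}{\rm
For $N=1$, Theorem~\ref{order} gives $p_{\cA}=0$, so $\cA$ is itself a universal
phantom. This applies to the phantoms on determinantal Barlow surfaces
\cite{BGKS}, whose universality was deduced from \cite{GO} in \cite[\S4]{So}.}
\end{remark}

\end{document}
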